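\documentclass[10pt]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{Theorem A}{Theorem A}
\newtheorem*{Theorem B}{Theorem B}
\newtheorem*{Theorem C}{Theorem C}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\bH}{\mathbb H}
\newcommand{\g}{\mathfrak g}

\begin{document}

\title[Cap products with arbitrary classes]{Cap products with arbitrary cohomology classes in string topology}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $M$ be a closed oriented manifold. Tamanoi described the cap product on the Batalin-Vilkovisky (BV) algebra $\bH_*(LM)$ for the classes generated by $H^*(M)$ and its image under the circle action. We treat all of $H^*(LM)$. If $M$ is $r$-connected, every class of degree $m$ acts as a differential operator of order at most $\lfloor m/r\rfloor$, and this bound is optimal. Over a field, no class outside Tamanoi's subalgebra acts by BV operations. Finally, we construct infinitely many simply connected closed manifolds whose rational BV algebras are isomorphic, compatibly with constant loops, and whose rings $H^*(LM;\Q)$ are pairwise non-isomorphic. Thus the BV algebra determines neither the cap product nor the rational homotopy type.
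\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Throughout, $M$ is a connected closed oriented smooth manifold of dimension $d>0$, and $LM$ is its free loop space. Coefficients lie in a commutative ring $\Bbbk$. We put $\bH_*(LM)=H_{*+d}(LM)$ and write $|a|$ for the degree in this grading. By Chas and Sullivan \cite{CS}, the loop product, the loop bracket and the rotation operator $\Delta$ make $\bH_*(LM)$ a BV algebra. In particular,
\begin{equation}\label{BV}
\Delta(a\cdot b)=(\Delta a)\cdot b+(-1)^{|a|}a\cdot\Delta b+(-1)^{|a|}\{a,b\}.
\end{equation}
The base point map $p:LM\to M$ and the constant loop map $s:M\to LM$ induce ring maps between $\bH_*(LM)$ and the intersection ring $\bH_*(M)$. We use them to regard $\bH_*(M)$ as a subring of $\bH_*(LM)$, and $H^*(M)$ as a subring of $H^*(LM)$.

Rotation also defines a derivation $\Delta$ of degree $-1$ of $H^*(LM)$. Let $\alpha\in H^*(M)$ have Poincar\'e dual $a$, and let $\xi\in H^*(LM)$. Tamanoi \cite{T} proved that
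\begin{gather}
\alpha\cap b=a\cdot b,\qquad \Delta\alpha\cap b=(-1)^{|\alpha|}\{a,b\},\label{Tam1}\\
\Delta(\xi\cap b)=\Delta\xi\cap b+(-1)^{|\xi|}\xi\cap\Delta b,\label{Tam2}
\end{gather}
and that $\Delta\alpha\cap(\ )$ is a derivation of the loop product and of the loop bracket. These results describe the action of the subalgebra
\[
\mathcal S\subset H^*(LM)
\]
generated by $H^*(M)$ and $\Delta H^*(M)$. As he points out, $\mathcal S$ is in general a proper subalgebra. This paper is about the remaining classes.

Our first result extends the derivation properties to all of $H^*(LM)$. For a homogeneous operator $D$ on $\bH_*(LM)$, put
\[
[D;a_1,\dots,a_n]=[\cdots[[D,a_1],a_2],\dots,a_n],\qquad
\Phi_D(a_1,\dots,a_n)=[D;a_1,\dots,a_n](1).
\]
Here $a_i$ stands for loop multiplication by $a_i$, and commutators are graded. The operator $D$ is a \emph{differential operator of order at most $k$} if these commutators vanish for $n=k+1$. Thus $\alpha\cap(\ )$ has order $0$, and $\Delta\alpha\cap(\ )$ has order at most $1$. The BV operator has order at most $2$, with $\Phi_\Delta(a,b)=(-1)^{|a|}\{a,b\}$. When $D=\xi\cap(\ )$ we write $[\xi;a_1,\dots,a_n]$ and $\Phi_\xi$.

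\begin{Theorem A}
Let $M$ be $r$-connected with $r\ge1$, and let $\xi\in H^m(LM)$.

\textup{(I)} The cap product with $\xi$ is a differential operator of order at most $\lfloor m/r\rfloor$. For every $m\ge r\ge1$ this bound is attained for suitable $M$, $\Bbbk$ and $\xi$.

\textup{(II)} If the order is at most $k$, then the cap products with the classes $\xi$ and $\Delta\xi$ are related to the loop bracket by
\begin{multline}\label{bracket}
\Phi_{\Delta\xi}(a_0,\dots,a_k)=\sum_i\pm\,\Phi_\Delta\bigl(\Phi_\xi(a_0,\dots,\widehat{a_i},\dots,a_k),a_i\bigr)\\
-(-1)^m\sum_{i<j}\pm\,\Phi_\xi\bigl(\Phi_\Delta(a_i,a_j),a_0,\dots,\widehat{a_i},\dots,\widehat{a_j},\dots,a_k\bigr),
\end{multline}
where $\pm$ is the Koszul sign of the permutation of $a_0,\dots,a_k$.
\end{Theorem A}

For $k=0$ and $\xi=\alpha$, formula \eqref{bracket} is the second identity in \eqref{Tam1}. For $k=1$ and $\xi=\Delta\alpha$, it is the derivation property for the loop bracket. Theorem \ref{order} gives a version of (I) with no hypothesis on $\pi_1(M)$.

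Next we ask which cap products are given by formulas in the BV algebra, as in \eqref{Tam1}. Let $\mathcal B$ be the algebra of operators on $\bH_*(LM)$ generated by $\Delta$, by $s_*p_*$, and by loop multiplication with \emph{arbitrary} elements. It contains every operator $\{a,\ \}$.

\begin{Theorem B}
Let $\Bbbk$ be a field.

\textup{(I)} The cap product with $\xi\in H^*(LM)$ belongs to $\mathcal B$ if and only if $\xi\in\mathcal S$.

\textup{(II)} Let $M$ be simply connected. Then $\mathcal S=H^*(LM)$ if and only if $\Bbbk$ has characteristic zero and $H^*(M)$ is an exterior algebra on generators of odd degree. In positive characteristic, $\mathcal S$ is finite dimensional.
\end{Theorem B}

So, among simply connected manifolds, the case singled out in \cite[Remark 5.3]{T} is the only one in which such formulas give all cap products. One could still hope that the BV algebra and its constant loops determine all cap products in some less direct way. This would be the full extension of \eqref{Tam1}. It fails even for simply connected manifolds and rational coefficients.

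\begin{Theorem C}
There are simply connected closed smooth $35$-manifolds $M_1,M_2,\dots$ with the following properties.

\textup{(I)} The BV algebras $\bH_*(LM_i;\Q)$ are all isomorphic, by isomorphisms commuting with the projections $s_*p_*$ onto the constant loops.

\textup{(II)} The graded rings $H^*(LM_i;\Q)$ are pairwise non-isomorphic.
\end{Theorem C}

Over a field $H^*(LM)$ acts faithfully on $\bH_*(LM)$. Hence the algebras of cap product operators of the $M_i$ are not even abstractly isomorphic. By (II), the $M_i$ also have distinct rational homotopy types. We do not decide the analogue of Theorem C over $\mathbb Z$ or over finite fields.

Apart from \cite{T}, the closest result to Theorem A is \cite[Theorem 8.2]{CS}. It computes $\xi\cap(a\cdot b)$ when the pull-back of $\xi$ to $LM\times_MLM$ extends over $LM\times LM$. We need no such extension. Relations between cup products and the BV structure for classifying spaces are given in \cite{KM}, and Naito \cite{N} expresses operators coming from self-equivalences of $M$ by loop products and brackets.

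The closest result to Theorem C that we know is due to Mukilraj \cite{Mu}. He shows that the integral BV algebras of $SU(n)$ and $Sp(n)$ are those of products of odd spheres. The manifolds compared there are rationally equivalent, and the isomorphisms cannot in general respect constant loops. Indeed, for $x$ the generator of $H^3$, the class $(\Delta x)^2=\Delta Sq^2x$ is nonzero modulo $2$ for $SU(3)$ and zero for $S^3\times S^5$, and \eqref{Tam1} detects this.

Our examples come from Lie algebras with a quartic potential. The best known of these are the Yang-Mills algebras, whose Hochschild homology was computed by Herscovich and Solotar \cite{HS}, following work of Movshev. We need a similar computation for an open set of potentials. We obtain it from an estimate on angles between subspaces, in the spirit of \cite{Ga,DJ}.

Section 2 collects the properties of transfer maps that we use. Theorem A is proved in section 3 and Theorem B in section 4. In section 5 we construct the Lie algebras, and in section 6 we deduce Theorem C.

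\section{Transfer maps and the loop product}

Let $L_n=LM\times_M\dots\times_MLM$ be the space of $n$ loops with a common base point, and let $\mu:L_n\to LM$ be concatenation. The inclusion $j:L_{n+1}\to LM\times L_n$ is pulled back from the diagonal of $M$, so it has a transfer $j_!$ of degree $-d$. For $a\in\bH_*(LM)$ and $y\in H_*(L_n)$ put
\[
a\star y=(-1)^{d|a|}j_!(a\times y)\in H_*(L_{n+1}).
\]
With the conventions of \cite[\S3]{T}, the loop product is $a\cdot b=\mu_*(a\star b)$.

\begin{lemma}\label{star}
Let $f:L_n\to L_m$ be a map over $M$. Let $\pi:L_{n+1}\to L_n$ forget the first loop, and let $T:L_{n+2}\to L_{n+2}$ exchange the first two loops. Then
\begin{align}
(1\times f)_*(a\star y)&=a\star f_*y,\label{s1}\\
\pi^*\eta\cap(a\star y)&=(-1)^{|\eta||a|}a\star(\eta\cap y)\qquad(\eta\in H^*(L_n)),\label{s2}\\
T_*\bigl(a\star(a'\star y)\bigr)&=(-1)^{|a||a'|}a'\star(a\star y).\label{s3}
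\end{align}
\end{lemma}

\begin{proof}
We identify the homology of $L_{n+1}$ with that of its tubular neighborhood. Up to the sign $(-1)^{d|a|}$, the operation $a\star(\ )$ is the cross product with a class of degree $|a|+d$, followed by the cap product with a Thom class of degree $d$ pulled back from $M\times M$. Both steps are natural for maps over $M$, which gives \eqref{s1}. Moving $\eta$ past them costs $(-1)^{|\eta|(|a|+2d)}$, which gives \eqref{s2}.

On $LM\times LM\times L_n$, let $u_i$ be the Thom class comparing the base points of the $i$th factor and the last factor. Then
\[
a\star(a'\star y)=(-1)^{d|a'|+d}(u_1\cup u_2)\cap(a\times a'\times y).
\]
Exchanging $u_1$ and $u_2$ costs $(-1)^d$, and exchanging $a$ and $a'$ costs $(-1)^{(|a|+d)(|a'|+d)}$. This gives \eqref{s3}.
\end{proof}

Let $\epsilon:H_*(LM)\to\Bbbk$ be the augmentation, so that $\langle\xi,b\rangle=\epsilon(\xi\cap b)$. It factors through the ring map $p_*$. Hence
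\begin{equation}\label{aug}
\epsilon(a\cdot b)=\epsilon(s_*p_*a\cdot b)\qquad\text{for all }a,b\in\bH_*(LM).
\end{equation}

\section{Cap products as differential operators}

For $1\le i\le n$, let $e_i:L_{n+1}\to L_{n+1}$ replace the $i$th loop by the constant loop at its base point. These maps are commuting idempotents. So $\Pi=\prod_{i=1}^n(1-e_i^*)$ is an idempotent operator on $H^*(L_{n+1})$.

\begin{proposition}\label{commutator}
For any $M$, any $\xi\in H^*(LM)$ and any $a_1,\dots,a_n,b\in\bH_*(LM)$,
\[
[\xi;a_1,\dots,a_n](b)=\mu_*\bigl(\Pi\mu^*\xi\cap z\bigr),\quad\text{where } z=a_1\star(\cdots\star(a_n\star b)\cdots).
\]
\end{proposition}

\begin{proof}
For $S\subset\{1,\dots,n\}$ let $a_S$ be the ordered product of the $a_i$ with $i\in S$. Let $\mu_S:L_{n+1}\to LM$ concatenate the loops indexed by $S\cup\{n+1\}$. Then $\Pi\mu^*\xi=\sum_S(-1)^{n-|S|}\mu_S^*\xi$. After expanding the commutator, it suffices to prove that
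\begin{equation}\label{term}
\mu_*(\mu_S^*\xi\cap z)=\pm\,a_{S^c}\cdot\bigl(\xi\cap(a_S\cdot b)\bigr),
\end{equation}
where $\pm$ is the Koszul sign for moving the $a_i$ with $i\notin S$ to the left of $\xi$.

We use induction on $|S^c|$. If $S^c$ is empty, \eqref{term} holds because $\mu_*z=a_1\cdots a_n\cdot b$ by \eqref{s1}. Otherwise choose $i\notin S$, and let $\tau:L_{n+1}\to L_{n+1}$ move the $i$th loop to the front. Let $z'\in H_*(L_n)$ and $\mu_S':L_n\to LM$ be obtained by omitting the index $i$. Lemma \ref{star} gives, with the Koszul sign,
\[
\tau_*(\mu_S^*\xi\cap z)=\pm\,a_i\star y,\qquad y=(\mu_S')^*\xi\cap z'.
\]
Let $\nu:L_n\to LM$ concatenate the remaining loops in the order $i+1,\dots,n+1,1,\dots,i-1$. This is a map over $M$. Rotation and reparametrization of loops give homotopies $\mu\circ\tau^{-1}\simeq\mu\circ(1\times\nu)$ and $\nu\simeq\mu$. By \eqref{s1},
\[
\mu_*(\mu_S^*\xi\cap z)=\pm\,\mu_*(a_i\star\nu_*y)=\pm\,a_i\cdot\mu_*y.
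\]
The induction hypothesis applies to $\mu_*y$.
\end{proof}

\begin{theorem}\label{order}
Suppose that the universal cover $\widetilde M$ is $r$-connected, where $r\ge1$. Let $\xi\in H^m(LM)$, and let $a_1,\dots,a_n$ be homology classes of the component of contractible loops. If $nr>m$, then $[\xi;a_1,\dots,a_n]=0$ on all of $\bH_*(LM)$.
\end{theorem}

\begin{proof}
The class $z$ is carried by the union $Y\subset L_{n+1}$ of the components on which the first $n$ loops are contractible. We show that $\Pi=0$ on $H^m(Y)$.

Projection to the last loop is a fibration $Y\to LM$ with fibre $X^n$, where $X=\Omega\widetilde M$ is $(r-1)$-connected. The maps $e_i$ cover the identity of $LM$, so $\Pi$ acts on the Serre spectral sequence. Its image on $H^j(X^n)$ is $\widetilde H^j(X^{\wedge n})$, which vanishes for $j<nr$. Hence $\Pi$ is zero on $E_2^{i,j}$ and on $E_\infty^{i,j}$ whenever $i+j=m$. Thus $\Pi$ is nilpotent on $H^m(Y)$. Being idempotent, it is zero.
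\end{proof}

To bound the order from below, suppose that $p_*a_i=0$ for all $i$. By \eqref{aug}, only one term of the commutator survives the augmentation:
\begin{equation}\label{lower}
\epsilon\bigl([\xi;a_1,\dots,a_n](b)\bigr)=\langle\xi,a_1\cdots a_n\cdot b\rangle.
\end{equation}

\begin{proof}[Proof of Theorem A]
The bound in (I) is a case of Theorem \ref{order}. To see that it is attained, write $m=kr+j$ with $0\le j<r$, and take $M=S^{r+1}\times S^{r+j+1}$ and $\Bbbk=\mathbb F_2$. The multiplicative spectral sequence of \cite{CJY} for a sphere collapses modulo $2$. It follows that there are classes $v\in\bH_r(LM)$ and $w\in\bH_{r+j}(LM)$ such that
\[
v^{k-1}\cdot w\cdot[\mathrm{pt}]\ne0\quad\text{in }H_m(LM).
\]
Both $v$ and $w$ lie in $\ker p_*$ for degree reasons. By \eqref{lower}, a class $\xi$ pairing nontrivially with this product has order at least $k$.

Part (II) uses a standard identity for Koszul's operations $\Phi$ \cite{Ko}. For operators $D,E$ we have
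\[
[DE;a_0,\dots,a_k]=\sum_S\pm[D;(a_i)_{i\notin S}]\,[E;(a_i)_{i\in S}],
\]
and $[D;\dots](x)=\Phi_D(\dots,x)+\Phi_D(\dots)\cdot x$. We evaluate at $1$. The products $\Phi_D(\dots)\cdot\Phi_E(\dots)$ cancel in the commutator of $D$ and $E$, and there remains
\[
\Phi_{[D,E]}(a_0,\dots,a_k)=\sum_S\pm\,\Phi_D\bigl(\Phi_E((a_i)_{i\in S}),(a_i)_{i\notin S}\bigr)-(-1)^{|D||E|}(D\leftrightarrow E).
\]
Take $D=\Delta$ and $E=\xi\cap(\ )$. Then $[D,E]=\Delta\xi\cap(\ )$ by \eqref{Tam2}. Since the orders are at most $2$ and $k$, only $|S|=k$ contributes to the first sum and only $|S|=2$ to the second. This is \eqref{bracket}.
\end{proof}

\begin{remark}
Contractibility cannot be dropped in Theorem \ref{order}. For $M=S^1$ we have $\bH_0(LM)=\Bbbk[x^{\pm1}]$. If $\xi\in H^0(LM)$ is the characteristic function of the contractible loops, then $\langle\xi,(x-1)^n\cdot[\mathrm{pt}]\rangle=(-1)^n$. By \eqref{lower}, $\xi\cap(\ )$ does not have finite order.
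\end{remark}

\section{Cap products given by BV operations}

\begin{proof}[Proof of Theorem B \textup{(I)}]
Classes in $\mathcal S$ act by elements of $\mathcal B$, by \eqref{BV} and \eqref{Tam1}. For the converse, let $\mathcal F$ be the space of functionals $\langle\eta,\ \rangle$ with $\eta\in\mathcal S$. We claim that $\mathcal F\circ\mathcal B\subset\mathcal F$.

We have $\langle\eta,\Delta b\rangle=\pm\langle\Delta\eta,b\rangle$ and $\Delta\mathcal S\subset\mathcal S$. We also have $\langle\eta,s_*p_*b\rangle=\langle p^*s^*\eta,b\rangle$. It remains to treat loop multiplications. By \eqref{Tam1}, $\mathcal F$ is spanned by the functionals
\[
b\longmapsto\epsilon(a\cdot D_1\cdots D_k\,b),\qquad D_i=\Delta\alpha_i\cap(\ ),\quad a\in\bH_*(M).
\]
By \eqref{aug}, the span is unchanged if $a$ ranges over all of $\bH_*(LM)$. The $D_i$ are derivations, so replacing $b$ by $a'\cdot b$ gives a sum of functionals of the same form. This proves the claim.

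Now $\epsilon\in\mathcal F$. If $\xi\cap(\ )$ lies in $\mathcal B$, then $\langle\xi,\ \rangle$ lies in $\mathcal F$. Since $\Bbbk$ is a field, $\xi\in\mathcal S$.
\end{proof}

For part (II), and again in section 6, we use the following model \cite{VS,VB}. If $(\Lambda Z,\partial)$ is the minimal Sullivan model of a simply connected $M$, then that of $LM$ is
\begin{equation}\label{model}
C=\Lambda Z\otimes\Lambda\bar Z,\qquad|\bar z|=|z|-1,\qquad\partial\bar z=-\sigma\partial z.
\end{equation}
Here $\sigma$ is the derivation with $\sigma z=\bar z$ and $\sigma\bar z=0$. It induces $\Delta$.

We also use the mapping theorem \cite[Theorem 29.5]{FHT}: a surjection of minimal Sullivan algebras does not increase the Lusternik-Schnirelmann category. In particular, a minimal Sullivan algebra with finite dimensional cohomology does not map onto a polynomial algebra $(\Q[x],0)$.

\begin{proof}[Proof of Theorem B \textup{(II)}]
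We may assume that $\Bbbk$ is a prime field. Let $\Bbbk=\Q$. If $H^*(M)$ is exterior on odd generators, then $\partial=0$ in \eqref{model}, and $\mathcal S=H^*(LM)$.

Conversely, suppose that $\mathcal S=H^*(LM)$; compare \cite{DV} for related finiteness results. Choose $Z$ so that every cocycle of positive degree in $\Lambda Z$ is the sum of a cocycle in $Z$ and a decomposable cocycle. Let $Z_0=Z^{\mathrm{odd}}\cap\ker\partial$. The kernel of $H^*(LM)\to H^*(\Omega M)$ is nilpotent, since $M$ is finite dimensional. It contains $\Delta\alpha$ whenever $\alpha$ is represented by a decomposable cocycle. So $\mathcal S$ is generated by $\bar Z_0$ and finitely many nilpotent elements, and $H(C)$ is a finitely generated module over the polynomial ring $\Lambda\bar Z_0$.

Since $C$ is free over this ring, the Koszul complex shows that $C/(\bar Z_0)$ has finite dimensional cohomology. This minimal algebra maps onto $(\Lambda(\bar Z/\bar Z_0),0)$, so $Z^{\mathrm{odd}}=Z_0$ by the mapping theorem. Then $\Lambda Z$ maps onto $(\Lambda Z^{\mathrm{even}},0)$, so $Z^{\mathrm{even}}=0$. Hence $H^*(M)=\Lambda Z_0$.

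Now let $\Bbbk=\mathbb F_q$ with $q$ prime. Steenrod powers commute with $\Delta$ by the Cartan formula. So the $q$th power of a homogeneous element of $\Delta H^*(M)$ lies again in $\Delta H^*(M)$. These elements have positive degree, hence are nilpotent, and $\mathcal S$ is finite dimensional. On the other hand, $H^*(LM;\Q)$ is infinite dimensional by the mapping theorem applied to $C\to\Lambda\bar Z$, because $Z^{\mathrm{odd}}\ne0$. By universal coefficients, so is $H^*(LM;\mathbb F_q)$.
\end{proof}

\section{A family of Poincar\'e duality Lie algebras}

From now on $\Bbbk=\Q$. Let $n=64$, and let $V$ have basis $x_1,\dots,x_n$. We call the degree of a word in the $x_i$ its \emph{length}. Let $\mathcal W\subset V^{\otimes4}$ be the space of tensors
\[
W=\sum_ix_i\rho_i=\sum_i\rho_ix_i,
\]
where the $\rho_i$ are Lie polynomials of length $3$. Such tensors are cyclically invariant. The space $\mathcal W$ is the kernel of the surjective bracket map $V\otimes\mathbb L_3\to\mathbb L_4$ of the free Lie algebra $\mathbb L$, so $\dim\mathcal W=n^2(n^2-1)/12$. For $W\in\mathcal W$ let $R$ be the span of the $\rho_i$, and put
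\[
\g=\mathbb L/(R),\qquad U=U\g=T(V)/(R).
\]

Give the real tensor powers of $V$ the inner product for which words are orthonormal. For subspaces $X,Y$ let $\cos(X,Y)$ be the maximum of $|\langle x,y\rangle|$ over unit vectors $x\in X$ and $y\in Y$. Put
\begin{align*}
c_1&=\cos\bigl((R\otimes V)\cap W^\perp,\ (V\otimes R)\cap W^\perp\bigr),\\
c_2&=\cos(R\otimes V^{\otimes2},\ V^{\otimes2}\otimes R).
\end{align*}

\begin{definition}
The tensor $W$ is \emph{admissible} if $\dim R=n$, if $c_1+c_2<\frac12$, and if no nonzero element of $\mathfrak{gl}(V)$ annihilates $W$.
\end{definition}

For admissible $W$ we have $c_1<1$, and therefore
\begin{equation}\label{recoverW}
(R\otimes V)\cap(V\otimes R)=\Q W.
\end{equation}

\begin{lemma}\label{exist}
The admissible tensors are Zariski dense in $\mathcal W$.
\end{lemma}

\begin{proof}
The conditions define an open subset of $\mathcal W\otimes\mathbb R$ in the Euclidean topology, so one example suffices. Index the basis of $V$ by the points of the affine space $\mathbb F_4^3$. Each line has four points, and each point lies on $21$ lines. For each line, order its four basis vectors as $a,b,c,e$, and take the sum of the four cyclic rotations of $[a,b][c,e]$. This sum is
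\[
a[b,[c,e]]+b[[c,e],a]+c[e,[a,b]]+e[[a,b],c]\in\mathcal W.
\]
It consists of $16$ words with coefficients $\pm1$. Let $W=\sum W_{ijkl}x_ix_jx_kx_l$ be the sum over all lines. The $\rho_i$ are then orthogonal, with $\|\rho_i\|^2=84$.

Let $G_{ik}$ be the number of words of $W$ beginning with $x_ix_k$. It is $0$ if $i=k$. It is $2$ if $\{x_i,x_k\}$ is one of the pairs $\{a,b\}$, $\{c,e\}$ of a line, and $1$ otherwise. Thus $G=J-1+G'$, where $J$ is the all-ones matrix and $G'$ is a symmetric $0$-$1$ matrix with row sums $21$. On vectors with coordinate sum zero, $G$ has norm at most $22$.

We have $\langle\rho_ix_j,x_k\rho_l\rangle=\sum_{f,h}W_{ikfh}W_{lfhj}$. Two points determine a line, so this vanishes unless $i\ne k$ and $\{i,k\}=\{j,l\}$. The matrix of these inner products therefore has two blocks. The block with $i=j$ and $k=l$ is $G$, by cyclic invariance, and $W$ corresponds to the all-ones vector on both sides. The other block has at most one nonzero entry in each row and column, of absolute value at most $2$. Hence $c_1\le22/84$.

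Next, $\langle\rho_ix_jx_{j'},x_kx_{k'}\rho_l\rangle=\sum_fW_{ikk'f}W_{lfjj'}$. At most two words of $W$ have prescribed letters in two given cyclically adjacent positions. So the absolute row and column sums of this matrix are at most $4$. Hence $c_2\le4/84$, and $c_1+c_2<\frac12$.

Finally, suppose that $X\in\mathfrak{gl}(V)$ annihilates $W$. For $i\ne j$, choose a word $x_jw$ of $W$ on a line not containing $i$. The coefficient of $x_iw$ in $XW$ is $\pm X_{ij}$. So $X$ is diagonal, and its entries sum to zero on every line. Summing over the lines through $i$ gives $20X_{ii}+\operatorname{tr}X=0$. So $X$ is scalar, and $X=0$.
\end{proof}

For the rest of the paper $W$ is admissible. In $V^{\otimes\ell}$, let $X_i$ be the subspace with $R$ in the positions $i,i+1,i+2$ and $V$ in the others. In the \emph{linear} case we take $1\le i\le\ell-2$. In the \emph{cyclic} case we take $\ell\ge5$ and $i\in\mathbb Z/\ell$.

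A \emph{relation} is an element $(v_i)\in\bigoplus X_i$ with $\sum v_i=0$. It is \emph{elementary} if it has just two entries $v_i=-v_j$, and one of the following holds:
\begin{itemize}
\item the two triples of positions are disjoint;
\item $j=i+1$, and $v_i$ has $W$ in the positions $i,\dots,i+3$.
\end{itemize}

\begin{lemma}\label{angle}
In both cases the elementary relations span all relations.
\end{lemma}

\begin{proof}
We may work over $\mathbb R$. Let $(v_i)$ be a relation orthogonal to all elementary ones.

Suppose that the triples at $i$ and $j$ are disjoint. The orthogonal projections onto $X_i$ and $X_j$ commute, and their product $Q$ projects onto $X_i\cap X_j$. By assumption $Qv_i=Qv_j$. So $\langle v_i,v_j\rangle=\langle Qv_i,Qv_j\rangle\ge0$.

For $j=i+1$, let $Q$ project onto the tensors with $W$ in the positions $i,\dots,i+3$. Again $Qv_i=Qv_j$, so
\[
\langle v_i,v_j\rangle=\|Qv_i\|^2+\langle(1-Q)v_i,(1-Q)v_j\rangle\ge-c_1\|v_i\|\|v_j\|.
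\]
For $j=i+2$ we have $\langle v_i,v_j\rangle\ge-c_2\|v_i\|\|v_j\|$. Adding these inequalities gives
\[
0=\Bigl\|\sum_iv_i\Bigr\|^2\ge(1-2c_1-2c_2)\sum_i\|v_i\|^2.
\]
Hence all $v_i$ vanish.
\end{proof}

Following Ginzburg \cite{Gi}, let $\mathcal T$ be the free differential graded algebra on generators $x_i,\eta_i,\omega$ of homological degrees $0,1,2$ and lengths $1,3,4$, with
\[
\partial x_i=0,\qquad\partial\eta_i=\rho_i,\qquad\partial\omega=\sum_i[x_i,\eta_i].
\]

\begin{proposition}\label{PD}
The map $\mathcal T\to U$ is a quasi-isomorphism. The algebra $H^*(\g)$ satisfies Poincar\'e duality in degree $3$. Its components $H^0,\dots,H^3$ have dimensions $1,n,n,1$ and lengths $0,1,3,4$. The Hilbert series of $U$ is $(1-nt+nt^3-t^4)^{-1}$.
\end{proposition}

\begin{proof}
The $1$-cycles of $\mathcal T$ are the relations of the linear case, and elementary relations are boundaries. So $H_1(\mathcal T)=0$.

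Let $K=\Q\oplus V\oplus R\oplus\Q\omega$, with the summands in degrees $0,1,2,3$. Since $\mathcal T$ is free, $\Q$ has the standard resolution $\mathcal T\otimes K$. Filtering by the degree in $K$ gives a spectral sequence with $E^1_{i,j}=H_j(\mathcal T)\otimes K_i$ converging to $\Q$. Its bottom row is
\begin{equation}\label{resolution}
0\to U\omega\to U\otimes R\to U\otimes V\to U.
\end{equation}
The row $j=1$ vanishes, so \eqref{resolution} is exact at $U\otimes V$ and at $U\otimes R$. The first map is $v\omega\mapsto\pm\sum vx_i\otimes\rho_i$, which is injective because $U$ is a domain. Thus \eqref{resolution} resolves $\Q$, which gives the Hilbert series.

If $j>0$ were minimal with $H_j(\mathcal T)\ne0$, then $E^2_{0,j}=H_j(\mathcal T)\otimes_U\Q$ would be nonzero and would survive. So $\mathcal T\to U$ is a quasi-isomorphism. Consequently $H^*(\g)=K^*$, with product dual to the quadratic part of $\partial$. The formula for $\partial\omega$ shows that $H^1\otimes H^2\to H^3$ is a perfect pairing.
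\end{proof}

\begin{proposition}\label{HH}
The Hochschild homology $HH_j(U)$ vanishes for $j>3$. The space $HH_3(U)$ is one dimensional, of length $4$. The space $HH_2(U)$ has dimension $n$ in length $3$, dimension $1$ in length $4$, and is zero in all other lengths.
\end{proposition}

\begin{proof}
We have $HH_j(U)=H_j(\g;U)$ for the adjoint action, and this vanishes for $j>3$. The cap product with the fundamental class gives isomorphisms
\begin{equation}\label{duality}
H^j(\g;U)_\ell\cong HH_{3-j}(U)_{\ell+4},
\end{equation}
where subscripts denote length. Indeed, this map is an isomorphism for trivial coefficients, hence for finite dimensional graded modules. In a fixed length, \eqref{resolution} allows us to replace $U$ by a finite dimensional quotient.

We use two facts about cyclic homology in characteristic zero and positive length. First, $HC_*(U)$ is the homology of $\mathcal T/[\mathcal T,\mathcal T]$, since $\mathcal T$ is a free resolution \cite{FeT}. Second, there are exact sequences $0\to HC_{j-1}\to HH_j\to HC_j\to0$ \cite[Theorem 4.1.13]{Lo}. As $HH_4=0$, these give $HH_3\cong HC_2$ and
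\begin{equation}\label{split}
HH_2(U)\cong HC_1(U)\oplus HH_3(U).
\end{equation}

We now compute $HC_1$. In length $\ell\ge5$, the differential of $\mathcal T/[\mathcal T,\mathcal T]$ from degree $1$ to degree $0$ is the map on $\mathbb Z/\ell$-coinvariants induced by $\bigoplus_{i\in\mathbb Z/\ell}X_i\to V^{\otimes\ell}$. Every cycle lifts to a relation, and elementary relations map to boundaries. So $HC_1$ vanishes in these lengths by Lemma \ref{angle}. In length $4$, the $1$-chains are the sums $\sum_i\eta_iX(x_i)$ with $X\in\mathfrak{gl}(V)$. The boundary of such a chain is the class of the cyclically invariant tensor $\frac14XW$, which is nonzero for $X\ne0$. In length $3$, all $\eta_i$ are cycles. Hence $HC_1(U)\cong R$, in length $3$.

By \eqref{duality} and \eqref{split}, it remains to show that the center $H^0(\g;U)$ is $\Q$. The same formulas give
\[
\dim H^1(\g;U)_\ell=\dim H^0(\g;U)_\ell\qquad(\ell\ge0).
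\]
Suppose that $z\ne0$ is central of minimal positive length $m$. Let $Q_j$ be the dual of the right regular module $U/U_{>j}$, shifted so that its socle $Q_0=\Q$ has length $m$. Then $Q_j/Q_{j-1}=U_j^*$ is a trivial module of length $m-j$. The obstruction to extending a graded $\g$-map $Q_{j-1}\to U$ over $Q_j$ is a linear map
\[
U_j^*\longrightarrow H^1(\g;U)_{m-j}.
\]
Its target is zero for $0<j<m$ and one dimensional for $j=m$. So the map $Q_0\to U$ with image $\Q z$ extends to a submodule of $Q_m$ of codimension at most one. The extension is injective on the socle, hence injective. In length $0$ this gives $\dim U_m-1\le1$. That is impossible, since $U$ maps onto the symmetric algebra of $V$.
\end{proof}

\section{Cap products not determined by the BV algebra structure}

Place $\g_\ell$ in degree $8\ell$. The cochain algebra $A=(\Lambda\g^*,\partial)$ is then a minimal Sullivan algebra with generators in degrees $8\ell+1$. By Proposition \ref{PD}, its cohomology lies in degrees $0,9,26,35$ and satisfies Poincar\'e duality.

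By Sullivan \cite[Theorem 13.2]{Su} and Barge \cite{Ba}, a simply connected rational Poincar\'e duality type of dimension at least $5$ and not divisible by $4$ is realized by a simply connected closed smooth manifold. Let $M=M_W$ be such a manifold with minimal model $A$.

The model \eqref{model} is now $C=\Lambda\g^*\otimes\operatorname{Sym}(\bar\g^*)$, the cochain complex of $\g$ with coefficients in $\operatorname{Sym}(\g^*)\cong U^*$. We call the exterior degree in $C$ the \emph{height}. An element of height $j$ and length $\ell$ has degree $8\ell+j$. Thus
\[
H_{8\ell+j}(LM)\cong HH_j(U)_\ell\qquad(0\le j\le3),
\]
and all other homology groups vanish. In particular, the degree of a class determines its length. Put
\[
I=\bigoplus_\ell H^{8\ell}(LM),\qquad P=\operatorname{Sym}(\bar V^*)=\Q[y_1,\dots,y_n]\subset I.
\]
The ring $I$ is the cohomology of $C$ in height $0$, and $P$ is its subring generated by $H^8(LM)$. We show that the BV algebra depends only on the $P$-module $I$, that this module does not depend on $W$, and that the ring $I$ determines $W$.

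\begin{proposition}\label{BVdet}
The BV algebra $\bH_*(LM)$, together with $s_*p_*$, is determined up to isomorphism by the graded $P$-module $I$.
\end{proposition}

\begin{proof}
There is an isomorphism of Gerstenhaber algebras $\bH_*(LM)\cong HH^{-*}(A;A)$, by \cite[Theorem 1]{FT} and invariance under quasi-isomorphisms \cite{FMT}. The derivation of $A$ which multiplies an element by its length is a Hochschild cocycle of degree $1$. Its bracket with a cochain raising length by $\lambda$ is $\lambda$ times that cochain. Poincar\'e duality identifies $HH^*(A;A)$ with the dual of $HH_*(A)=H(C)$, and such cochains pair with elements of length $4-\lambda$. After a choice of sign we obtain $c\in\bH_{-1}(LM)$ with
\[
\{c,b\}=(\ell-4)b\qquad\text{for $b$ of length $\ell$}.
\]
By Proposition \ref{HH}, $\Delta c$ is a scalar. Applying \eqref{BV} to $c$ and $[\mathrm{pt}]$ gives $\Delta c=-4$. Then \eqref{BV} becomes
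\begin{equation}\label{euler}
\Delta(c\cdot b)+c\cdot\Delta b=-\ell\,b\qquad\text{for $b$ of length $\ell$}.
\end{equation}

For $0\le i\le3$, let $\bH^{[i]}\cong HH_{3-i}(U)$ be the part of $\bH_*(LM)$ in degrees congruent to $-i$ modulo $8$. For degree reasons, $\bH^{[i]}\cdot\bH^{[j]}=0$ if $i+j>3$. Put $N=\bH^{[3]}$, which is the graded dual of $I$. Put $F=\bH_{-9}(M)$, and identify it with $H^8(LM)=\bar V^*$ by $a\mapsto\Delta\alpha$. We claim that
\[
\bH^{[0]}=\Q1,\qquad\bH^{[1]}=\Q c\oplus F,\qquad\bH^{[2]}=c\cdot F\oplus\Delta N.
\]
The first two equalities follow from Proposition \ref{HH}. The kernel of $\Delta$ on $\bH^{[1]}$ is $F$, so \eqref{euler} shows that $c\cdot F$ and $\Delta N$ span $\bH^{[2]}$. For $a\in F$ and $b\in N_\ell$, formulas \eqref{euler}, \eqref{Tam1} and \eqref{Tam2} give
\begin{equation}\label{table}
\Delta(c\cdot a)=-3a,\qquad c\cdot\Delta b=-\ell\,b,\qquad a\cdot\Delta b=\Delta\alpha\cap b.
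\end{equation}
So the sum is direct, $c\cdot F\cong F$, and $\Delta N\cong N/N_0$.

We also have $c\cdot c=0$, and $F\cdot F=0$ because $H^{18}(M)=0$. Together with \eqref{table}, $\Delta c=-4$ and $\Delta F=0$, these identities specify all products and the operator $\Delta$. The only input depending on $W$ is $N$ with the cap action of $H^8(LM)$, which is the dual of the $P$-module $I$.

Finally, $H_j(LM)$ has dimensions $1,n,n,1$ for $j=0,9,26,35$. So $s_*p_*$ is the identity in these degrees and zero in all others. It therefore commutes with every graded isomorphism.
\end{proof}

For the two remaining steps we use the model of the Borel construction \cite{VB},
\[
B=(C[u],\ \partial+u\sigma),
\]
where $u$ has height $2$ and length $0$. From here on, cohomology is graded by height, so $H^0(B)=I$. Define the \emph{excess} of a monomial of $C$ as its length minus its polynomial degree in $\bar\g^*$, and give $u$ excess $1$. The differential of $B$ preserves length and excess. The part $B_e$ of excess $e$ is a bounded complex of finitely generated free $P$-modules, graded by length.

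By \eqref{euler}, $\sigma$ is exact on $H(C)$ in positive length. Filtering by powers of $u$, we get $H^j(B)\cong\sigma H^{j+1}(C)$ in positive length. By Proposition \ref{HH}, $H^3(C)=H^3(A)$ and $H^2(C)=H^2(A)\oplus\sigma H^3(A)$. So the cohomology of $B$ in positive height is as follows.
\begin{equation}\label{HB}
\begin{array}{c|cccc}
&\text{dimension}&\text{height}&\text{length}&\text{excess}\\ \hline
\sigma H^2(A)&n&1&3&2\\
\sigma H^3(A)&1&2&4&3\\
\Q u^e\ \ (e\ge1)&1&2e&0&e
\end{array}
\end{equation}
The gradings show that the $y_i$ act by zero on all of these spaces.

\begin{proposition}\label{module}
Up to isomorphism, the graded $P$-module $I$ is independent of the admissible tensor $W$.
\end{proposition}

\begin{proof}
It suffices to treat each summand $I_e=H^0(B_e)$. Splice a finite graded free resolution of $I_e$ onto the left of $B_e$. This gives a bounded free complex $B_e'$ whose module of $0$-cocycles is $I_e$. Its cohomology is the excess $e$ part of \eqref{HB}.

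We claim that $B_e'$ is quasi-isomorphic to its cohomology. Only for $e=2,3$ are there two cohomology modules. The obstruction then lies in the length preserving part of
\[
\operatorname{Ext}_P^4\bigl(\Q u^2,\sigma H^2(A)\bigr)\quad\text{or}\quad\operatorname{Ext}_P^5\bigl(\Q u^3,\sigma H^3(A)\bigr),
\]
respectively. The $j$th term of the Koszul resolution of $\Q$ is generated in length $j$, whereas the targets have lengths $3$ and $4$. So both groups vanish, and the claim follows.

Hence $B_e'$ is the direct sum of a minimal free complex which is independent of $W$ and a contractible free complex. Taking $0$-cocycles, we see that $I_e$ is the direct sum of a fixed module and a graded free module.

The free summand is determined by the Hilbert series of $I_e$. That series is determined by \eqref{HB} and the Euler characteristic of $B_e$ in each length, which depends only on the numbers $\dim\g_\ell$. These numbers are independent of $W$, by Proposition \ref{PD} and the Poincar\'e-Birkhoff-Witt theorem.
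\end{proof}

\begin{proposition}\label{rigid}
Let $W$ and $W'$ be admissible. If the graded rings $I$ and $I'$ are isomorphic, then $gW'\in\Q W$ for some $g\in GL(V)$.
\end{proposition}

\begin{proof}
We reconstruct $C$ in low heights from the ring $I$, by deleting the origin of $\operatorname{Spec}P$. Following Jouanolou's device, put
\[
J=P[t_1,\dots,t_n]\Big/\Bigl(\sum y_it_i-1\Bigr),
\]
with $t_i$ of length $-1$. Then $\operatorname{Spec}J$ is a bundle of affine spaces over $\mathbb A^n\setminus0$. The relative de Rham algebra $\Omega=\Omega^*_{J/P}$, with form degree as height, is a bounded complex of flat $P$-modules. By the Poincar\'e lemma, $H^j(\Omega)=H^j(\mathbb A^n\setminus0;\mathcal O)$. This is $P$ for $j=0$ and zero for $0<j<n-1$.

For a complex $X$ of $P$-modules write $\check X=\Omega\otimes_PX$. Since $B$ and $C$ are complexes of free modules in nonnegative heights, the maps $B\to\check B$ and $C\to\check C$ are isomorphisms on $H^j$ for $j<n-1$. Since $\sum y_it_i=1$, tensoring with $\Omega$ annihilates the modules in \eqref{HB}. So $\check I\to\check B$ is a quasi-isomorphism.

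In particular, the length $0$ part of $H^2(\check I)$ is one dimensional. Choose any cocycle $v$ of length $0$ representing a generator, and put
\[
E=\check I\otimes\Lambda(\theta),\qquad\partial\theta=v.
\]
In $\check B$ we have $v=\lambda u+\partial\beta$, with $\lambda\ne0$ and $\beta$ of length $0$. We obtain quasi-isomorphisms of algebras
\[
E\longrightarrow\check B\otimes\Lambda(\theta)\longrightarrow\check B/(u)=\check C.
\]
The second sends $\theta$ to $\beta$. It is a quasi-isomorphism because $\partial(\theta-\beta)=\lambda u$ and $u$ is not a zero divisor.

An isomorphism $I\cong I'$ carries the $y_i$ to a basis of the length $1$ part of $I'$, which we use to form $J'$. Choosing $v'$ to be the image of $v$, we get $E\cong E'$. Thus we have maps of commutative differential graded algebras, preserving height and length,
\[
A\to C\to\check C\leftarrow E\cong E'\to\check C'\leftarrow C'\to A'.
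\]
Each is an isomorphism on the length $1$ part of $H^1$. The two backward arrows are isomorphisms on all of $H^1$ and $H^2$.

The algebra $A$ is built by successively adjoining generators of height $1$. The obstruction to lifting such a generator through a backward arrow, up to homotopy, lies in the relative $H^2$ of that arrow. This group is zero. We therefore obtain a morphism $A\to A'$ which preserves both gradings and is bijective in length $1$.

Its dual is a Lie algebra map $\g'\to\g$ restricting to some $g\in GL(V)$. So $gR'\subset R$, and $gW'\in\Q W$ by \eqref{recoverW}.
\end{proof}

\begin{proof}[Proof of Theorem C]
An orbit of $\Q^\times\times GL(V)$ in $\mathcal W$ lies in a subvariety of dimension at most $n^2+1<\dim\mathcal W$. By Lemma \ref{exist}, there are admissible tensors $W_1,W_2,\dots$ in pairwise distinct orbits. Put $M_i=M_{W_i}$.

Part (I) follows from Propositions \ref{BVdet} and \ref{module}. An isomorphism of graded rings $H^*(LM_i)\cong H^*(LM_j)$ restricts to the subrings in degrees divisible by $8$. So part (II) follows from Proposition \ref{rigid}.
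\end{proof}

\begin{thebibliography}{FMT}

\bibitem[Ba]{Ba} J. Barge, \emph{Structures diff\'erentiables sur les types d'homotopie rationnelle simplement connexes}, Ann. Sci. \'Ecole Norm. Sup. \textbf{9} (1976).

\bibitem[CS]{CS} M. Chas and D. Sullivan, \emph{String topology}, arXiv:math/9911159.

\bibitem[CJY]{CJY} R. Cohen, J. Jones and J. Yan, \emph{The loop homology algebra of spheres and projective spaces}, Progr. Math. \textbf{215}, Birkh\"auser, 2004.

\bibitem[DV]{DV} N. Dupont and M. Vigu\'e-Poirrier, \emph{Finiteness conditions for Hochschild homology algebra and free loop space cohomology algebra}, $K$-Theory \textbf{21} (2000).

\bibitem[DJ]{DJ} J. Dymara and T. Januszkiewicz, \emph{Cohomology of buildings and their automorphism groups}, Invent. Math. \textbf{150} (2002).

\bibitem[FeT]{FeT} B. Feigin and B. Tsygan, \emph{Additive $K$-theory and crystalline cohomology}, Funct. Anal. Appl. \textbf{19} (1985).

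\bibitem[FHT]{FHT} Y. F\'elix, S. Halperin and J.-C. Thomas, \emph{Rational homotopy theory}, Grad. Texts in Math. \textbf{205}, Springer, 2001.

\bibitem[FMT]{FMT} Y. F\'elix, L. Menichi and J.-C. Thomas, \emph{Gerstenhaber duality in Hochschild cohomology}, J. Pure Appl. Algebra \textbf{199} (2005).

\bibitem[FT]{FT} Y. F\'elix and J.-C. Thomas, \emph{Rational BV-algebra in string topology}, Bull. Soc. Math. France \textbf{136} (2008).

\bibitem[Ga]{Ga} H. Garland, \emph{$p$-adic curvature and the cohomology of discrete subgroups of $p$-adic groups}, Ann. of Math. \textbf{97} (1973).

\bibitem[Gi]{Gi} V. Ginzburg, \emph{Calabi-Yau algebras}, arXiv:math/0612139.

\bibitem[HS]{HS} E. Herscovich and A. Solotar, \emph{Hochschild and cyclic homology of Yang-Mills algebras}, arXiv:0906.2576.

\bibitem[Ko]{Ko} J.-L. Koszul, \emph{Crochet de Schouten-Nijenhuis et cohomologie}, Ast\'erisque, hors s\'erie (1985).

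\bibitem[KM]{KM} K. Kuribayashi and L. Menichi, \emph{The BV algebra in string topology of classifying spaces}, arXiv:1610.03970.

\bibitem[Lo]{Lo} J.-L. Loday, \emph{Cyclic homology}, Grundlehren Math. Wiss. \textbf{301}, Springer, 1992.

\bibitem[Mu]{Mu} Mukilraj K, \emph{BV rigidity in the string topology of compact Lie groups}, arXiv:2610.04164.

\bibitem[N]{N} T. Naito, \emph{Cartan calculus in string topology}, arXiv:2305.01286.

\bibitem[Su]{Su} D. Sullivan, \emph{Infinitesimal computations in topology}, Publ. Math. IH\'ES \textbf{47} (1977).

\bibitem[T]{T} H. Tamanoi, \emph{Cap products in string topology}, arXiv:0706.0937.

\bibitem[VB]{VB} M. Vigu\'e-Poirrier and D. Burghelea, \emph{A model for cyclic homology and algebraic $K$-theory of $1$-connected topological spaces}, J. Differential Geom. \textbf{22} (1985).

\bibitem[VS]{VS} M. Vigu\'e-Poirrier and D. Sullivan, \emph{The homology theory of the closed geodesic problem}, J. Differential Geom. \textbf{11} (1976).

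\end{thebibliography}

\end{document}
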